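# Exact bounds for the FLEX excitation spectrum of the Hubbard model: Luttinger volume and shadows of the Fermi surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using detailed balance on the real frequency axis, we derive inequalities for the solutions of the FLEX equations that hold at any interaction, filling and temperature. The thermally averaged Fermi volume differs from the filling by at most half of a number fixed by the spin and charge phase shifts. The Luttinger theorem follows for $T\to0$, with an explicit error, whenever the density of states stays bounded and $T$ times the local static interaction vanishes. No assumption on the $\omega$-dependence of ${\rm Im}\,\Sigma$ is needed. For a positive fluctuation spectrum, shadows of the Fermi surface have a minimal width that is independent of the correlation length. We also prove that in two dimensions no solution is magnetically critical or ordered at $T>0$.

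---

The influence of short range antiferromagnetic order on the Fermi surface (FS) has been debated since Aebi *et al.* observed its shadows in a cuprate [1]. Langer, Schmalian, Grabowski and Bennemann [2] solved the fluctuation exchange (FLEX) equations [3] numerically on the real axis. At $U=4t_0$ and filling $n=0.44$ per spin they found shadows, with a correlation length of only $\xi=2.5$, and a FS smaller than the Luttinger theorem [4] allows. They attributed the missing volume to an occupation of shadow states, caused by deviations from ${\rm Im}\,\Sigma\propto\omega^2$.

Later, Vilk found with a non-self-consistent self energy that similar features fade on cooling [5]. Numerical work and static models indicate that self-consistent one-loop theories give broad spectra instead of sharp precursor bands [6]. Violations of the Luttinger theorem are now understood as zero-frequency boundary terms and have been evaluated for model self energies [7], but we know of no bound on their size at finite $T$. Even the Mermin-Wagner theorem is only expected to hold in FLEX [8]. The analytical evidence for it, due to Kontani and Ohno [9], assumes an Ornstein-Zernike susceptibility and a static approximation.

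In this Letter, we treat the Fermi volume, the shadows and the absence of order by exact inequalities for the full dynamical equations. No small parameter and no ansatz for the susceptibility enter the proofs. We take from earlier work a density formula known for two-loop functionals [10], the decomposition of the self energy of Ref. [11], and two techniques from the theory of quadratic vector equations [12]. To our knowledge, the three results stated below are new.

The paramagnetic FLEX equations are $G_k(z)=[z-\varepsilon_k-\Sigma_k(z)]^{-1}$ and

$$
\begin{aligned}
\Sigma_k(i\omega_j)&=T\sum_m\langle V_q(i\nu_m)\,G_{k-q}(i\omega_j-i\nu_m)\rangle_q,\\
\chi_q(i\nu_m)&=-T\sum_j\langle G_{k+q}(i\omega_j+i\nu_m)\,G_k(i\omega_j)\rangle_k,\\
V&=Uh(U\chi),\qquad h(x)=\frac32\frac{x}{1-x}+\frac12\frac{x}{1+x}-x .
\end{aligned}\tag{1}
$$

Here $U>0$, $\omega_j=(2j+1)\pi T$, $\nu_m=2m\pi T$, and $\langle\cdot\rangle$ is the normalized Brillouin zone average for a finite periodic or an infinite lattice. The dispersion $\varepsilon_k$ is even and Lipschitz, and contains the chemical potential and the Hartree shift. By a *solution* we mean one with the following properties:

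- The spectral density $\varrho_k(\omega)$ of $G$ is nonnegative, even in $k$, and square integrable over $(k,\omega)$.
- $V$ has a spectral density.
- The Stoner factor $\alpha=\max_qU\chi_q(0)$ is below one.

We first bring Eq. (1) into a symmetric form. Let $\beta=1/T$, let $f$ and $n_B$ be the Fermi and Bose functions, and put $c(\omega)=2\cosh(\beta\omega/2)$, $a=\varrho/c$ and $\Gamma=-{\rm Im}\,\Sigma(\omega+i0)$. Inserting the spectral representations gives

$$
{\rm Im}\,\chi_q(\nu)=2\pi\sinh(\beta\nu/2)\,C_q(\nu),\qquad C_q(\nu)=\int d\omega\,\langle a_k(\omega)a_{k-q}(\omega-\nu)\rangle_k ,\tag{2}
$$

$$
\sigma\equiv\frac{\Gamma}{\pi c}=b*a,\qquad a=|G|^2\sigma ,\tag{3}
$$

where $*$ is the convolution in momentum and frequency, and

$$
b_q(\nu)=\frac{{\rm Im}\,V_q(\nu)}{2\pi\sinh(\beta\nu/2)}
=U^2C_q(\nu)\left[\frac{3/2}{|1-U\chi|^2}+\frac{1/2}{|1+U\chi|^2}-1\right].\tag{4}
$$

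Detailed balance is the statement that $b$ is even under $(q,\nu)\to(-q,-\nu)$. The function $|b|c$ is integrable, and $\Gamma$ is integrable and square integrable [13].

By Eq. (2), $\chi_q(i\nu_m)$ is positive and strictly decreasing in $|m|$. The same holds for $V_q(i\nu_m)$, since $h$ increases on $[0,1)$. We shall use this in the identity

$$
{\rm Im}\,\Sigma_k(i\omega_j)=T\sum_{l\ge0}\big\langle[V_q(i\nu_{j-l})-V_q(i\nu_{j+l+1})]\,{\rm Im}\,G_{k-q}(i\omega_l)\big\rangle_q ,\tag{5}
$$

whose square bracket is nonnegative for $j\ge0$.

Next we express the filling through the phase $\varphi_k(z)=\arg[-G_k(z)]\in[0,\pi]$. On the real axis, $\sin^2\varphi=\pi\varrho\,\Gamma$ and $\Gamma\,{\rm Re}\,G=-\sin\varphi\cos\varphi$. With the normalized Fermi level average $[\![F]\!]=\int d\omega\,(-f')\langle F_k(\omega)\rangle$, where $-f'=\beta/c^2$, we have

$$
n=[\![L(\varphi)]\!],\qquad L(\varphi)=\frac{\varphi-\sin\varphi\cos\varphi}{\pi}.\tag{6}
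$$

This is the formula of Ref. [10]. We derive it here because we need it for Eq. (1), without smoothness assumptions.

We sum $G=\partial_z\ln G^{-1}+G\,\partial_z\Sigma$ symmetrically over the Matsubara frequencies. The left side gives $n-\frac12$, and the logarithm gives $[\![\varphi]\!]/\pi-\frac12$ [14]. The last term gives

$$
I=-\lim_{\gamma\to0}\Big\langle\iint dx\,dy\;\varrho_k(x)\frac{\Gamma_k(y)}{\pi}\,\frac{f(x)-f(y)-(x-y)f'(y)}{(x-y)^2+\gamma^2}\Big\rangle ,
$$

where $\gamma$ may be inserted because the fraction is uniformly bounded. By Eq. (3), the part containing $f(x)-f(y)$ is proportional to

$$
\Big\langle\iiint dx\,dx'\,d\nu\;a_k(x)\,b_q(\nu)\,a_{k-q}(x')\,\frac{\sinh(\beta u/2)}{u^2+\gamma^2}\Big\rangle_{k,q},\qquad u=x'+\nu-x .
$$

This integral converges absolutely. It vanishes, since exchanging $(k,x)$ with $(k-q,x')$ and reversing $(q,\nu)$ changes only the sign of $u$. The part containing $f'(y)$ equals $[\![\Gamma(\omega)\,{\rm Re}\,G(\omega+i\gamma)]\!]/\pi$. Since $G(\omega+i\gamma)$ converges in $L^2$, we obtain $I=-[\![\sin\varphi\cos\varphi]\!]/\pi$, and Eq. (6) follows.

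We now turn to the Fermi volume, which at $T>0$ can be defined in two standard ways. Let $\mathcal N(\omega)$ be the fraction of the zone with $\varepsilon_k+{\rm Re}\,\Sigma_k(\omega)<\omega$. Its thermal average $N=\int(-f')\,\mathcal N\,d\omega$ equals $n$ for free electrons. Matsubara calculations use instead the fraction $N_1$ with $\varepsilon_k+{\rm Re}\,\Sigma_k(i\pi T)<0$. We further put

$$
\bar V=\langle V_q(0)\rangle,\qquad \rho=\frac1\pi\max_j|{\rm Im}\langle G_k(i\omega_j)\rangle|,\qquad X=\sqrt{\rho T(1+\rho\bar V)} .
$$

The number $\rho$ does not exceed the supremum of the local density of states.

**Result 1.** *Every solution satisfies*

$$
|n-N|\le\tfrac12[\![\sin^3\varphi]\!]\le\tfrac12B,\qquad B\equiv[\![\sin^2\varphi]\!].\tag{7}
$$

*The number $B$ is determined by the susceptibility alone. With $\delta_{s,c}=\arg(1\mp U\chi_q(\nu))$,*

$$
B=\int_{-\infty}^\infty d\nu\,(-n_B')\Big\langle\tfrac32\sin^2\delta_s+\tfrac12\sin^2\delta_c-(U\,{\rm Im}\,\chi)^2\Big\rangle_q .\tag{8}
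$$

*Moreover,*

$$
|n-N_1|\le5X,\qquad B\le8X .\tag{9}
$$

For the proof, note that for $\varphi\le\pi/2$

$$
L(\varphi)=\frac2\pi\sin^3\varphi\int_0^1\frac{r^2\,dr}{\sqrt{1-r^2\sin^2\varphi}}\le\frac12\sin^3\varphi ,
$$

and that $1-L(\varphi)=L(\pi-\varphi)$. Since $N=[\![\theta(\varphi-\pi/2)]\!]$, Eq. (6) gives Eq. (7). Equations (2) and (3) give

$$
B=\pi^2\beta\Big\langle\int a\,(b*a)\,d\omega\Big\rangle=\pi^2\beta\Big\langle\int b\,C\,d\nu\Big\rangle=\int d\nu\,(-n_B')\langle{\rm Im}\,V\,{\rm Im}\,\chi\rangle .
$$

The integrals converge absolutely because $C$ is bounded. Inserting Eq. (4) yields Eq. (8).

To obtain Eq. (9), we use that $\varphi_k(z)$ is bounded and harmonic. Hence $\psi_k\equiv\varphi_k(i\pi T)=\int P\varphi_k\,d\omega$ with $P=T/(\omega^2+\pi^2T^2)$. We have $-f'\le(\pi^2/4)P$. Also $L(\varphi)\le5\varphi/4\pi$, because $\sin x/x\ge-1/4$. For $\psi_k\le\pi/2$ it follows that

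$$
\int(-f')L(\varphi_k)\,d\omega\le\frac{5\pi}{16}\psi_k\le\frac{5\pi^2}{32}\sin\psi_k .
$$

For $\psi_k>\pi/2$ the last bound holds with $1-L$ in place of $L$. Thus $|n-N_1|\le(5\pi^2/32)\langle\sin\psi\rangle$. Concavity of the sine gives $B\le[\![\sin\varphi]\!]\le(\pi^2/4)\langle\sin\psi\rangle$.

At $z=i\pi T$ we have $\sin^2\psi=|{\rm Im}\,G|\,(\pi T+|{\rm Im}\,\Sigma|)$. For $j=0$ the brackets in Eq. (5) telescope, so that $\langle|{\rm Im}\,\Sigma_k(i\pi T)|\rangle\le\pi\rho T\bar V$. The Schwarz inequality now gives $\langle\sin\psi\rangle\le\pi X$. Since $5\pi^3/32<5$ and $\pi^3/4<8$, this proves Eq. (9).

Consequently, *along any family of solutions with $T\to0$, bounded $\rho$ and $T\bar V\to0$, both $n-N$ and $n-N_1$ vanish.* As $\bar V\le3U/[2(1-\alpha)]$, the condition $UT/(1-\alpha)\to0$ already ensures $T\bar V\to0$. A deviation from ${\rm Im}\,\Sigma\propto\omega^2$ therefore does not by itself violate the theorem.

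Equation (7) also limits the mechanism proposed in Ref. [2]. A weak satellite has $\sin\varphi\ll1$. It enters the spectral weight $\pi\varrho=|G|\sin\varphi$ in first order, but the missing volume only in third order. Note that Ref. [2] plots the volume $\mathcal N(0)$. This differs from $N$ by a Sommerfeld term, which is present even for $U=0$ and is at most $(\pi^2T^2/6)\sup|\mathcal N''|$ for smooth $\mathcal N$.

As an illustration only, take the two-dimensional model form $1-U\chi=(1-\alpha)(1+\xi^2|q-Q|^2-i\nu/\omega_{\rm sf})$, and let $\omega_q=\omega_{\rm sf}(1+\xi^2|q-Q|^2)$. Then

$$
\int(-n_B')\sin^2\delta_s\,d\nu\le\min\left(\frac{2\pi^2T^2}{3\omega_q^2},\frac{\pi T}{\omega_q}\right).
$$

The spin term of the antiferromagnetic peak thus contributes at most $\pi T^2/(8\xi^2\omega_{\rm sf}^2)$ to $B/2$. For $\xi=2.5$ this is $0.063\,(T/\omega_{\rm sf})^2$. For $\omega_{\rm sf}\ll T$ the bound is of order $T\ln(T/\omega_{\rm sf})/(\xi^2\omega_{\rm sf})$. At fixed $(1-\alpha)\xi^2$ one has $\bar V\sim\ln\xi$, so that $X\sim\sqrt{T\ln\xi}$. In this model, and for bounded $\rho$, a violation survives at $T\to0$ only if $\xi$ grows exponentially in $1/T$.

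To discuss the shadows, we introduce the real function

$$
\zeta_k(\omega)=\omega-\varepsilon_k-T\sum_j\langle V_q(\omega-i\omega_j)\,G_{k-q}(i\omega_j)\rangle_q .
$$

We call its zeros the main band. It samples $V$ only at a distance of at least $\pi T$ from the real axis, and purely static fluctuations leave $\zeta=\omega-\varepsilon_k$.

Let $\kappa$ be the smallest constant with $|b|*a\le\kappa\,b*a$. If $b\ge0$, then $\kappa=1$. By Eq. (4), this is the case for instance if $|1-U\chi|^2\le3/2$ on the real axis. Positivity is not automatic, because of the subtraction in $h$. Finally, let $\Delta^2=\langle\int b\,d\nu\rangle$ be the local interaction at imaginary time $\beta/2$, which measures the thermal moment.

**Result 2.** *Every solution satisfies the sum rule*

$$
\frac{\langle\int d\omega\,a_k(\omega)\,|\omega-\varepsilon_k-\Sigma_k(\omega)|^2\rangle}{\langle\int d\omega\,a_k(\omega)\rangle}=\Delta^2\le T\bar V .\tag{10}
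$$

*If $\kappa$ is finite, then also*

$$
\pi^2[\![\zeta^2\varrho^2]\!]\le\kappa^2,\qquad \pi[\![\,|\zeta|\varrho\,]\!]\le(1+\kappa)\sqrt B .\tag{11}
$$

The equality in Eq. (10) is the integral of $a|G|^{-2}=b*a$. The inequality holds because $\Delta^2=T\sum_m(-1)^m\langle V_q(i\nu_m)\rangle$ is an alternating series with decreasing terms.

For Eq. (11) we start from

$$
\Sigma_k(z)=\Big\langle\iint\frac{d\nu\,dx}{\pi}\,{\rm Im}\,V_q(\nu)\,\varrho_{k-q}(x)\,\frac{1+n_B(\nu)-f(x)}{z-\nu-x}\Big\rangle_q .
$$

Following Ref. [11], we add and subtract $f(z-\nu)$ in the numerator, for $0<{\rm Im}\,z<\pi T$. The part with $f(z-\nu)-f(x)$ is the Matsubara sum in $\zeta$. In the other part we use

$$
1+n_B(\nu)-f(z-\nu)=\frac{c(z)}{2\sinh(\beta\nu/2)\,c(z-\nu)} .
$$

Taking boundary values in $L^2$, the Dyson equation becomes

$$
\zeta G-1=c\,G\;b*(G/c).\tag{12}
$$

This is a quadratic vector equation with a symmetric kernel, so the structural $L^2$ bound of Ref. [12] can be adapted to it.

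Let $S$ be the set where $a>0$, or equivalently $\sigma>0$. Outside $S$ we have $|b|*a=0$. Since $b$ is even, it does not connect $S$ to its complement. On $S$, the Schwarz inequality and Eq. (3) give

$$
\frac{|\zeta G-1|^2}{c^2}\le|G|^2\,(|b|*a)\Big(|b|*\frac{1_S}{c^2\sigma}\Big)\le\kappa\,a\,\Big(|b|*\frac{1_S}{c^2\sigma}\Big).
$$

We integrate over $S$, move the convolution onto $a$, and use $|b|*a\le\kappa\sigma$ once more. The result is

$$
[\![1_S\,|\zeta G-1|^2]\!]\le\kappa^2 .
$$

The first bound in Eq. (11) follows from $\pi|\zeta|\varrho=|{\rm Im}(\zeta G-1)|$. The second follows from $\pi|\zeta|\varrho\le(1+|\zeta G-1|)\sin\varphi$ and the Schwarz inequality. This proves Result 2.

Equation (10) shows that the mean square distance of the Fermi level intensity from the energy shell is set by the thermal moment alone. A large $\xi$ is not required, in agreement with Ref. [2]. However, the fraction of that intensity with $|G^{-1}|\ge E$ is at most $T\bar V/E^2$.

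Now let a shadow occupy a region $\mathcal R$ of $(k,\omega)$ in which $|\zeta|\ge E$, and let $w=[\![1_{\mathcal R}\varrho]\!]$ be its weight. Equation (11) gives

$$
[\![1_{\mathcal R}]\!]\ge\Big(\frac{\pi Ew}{\kappa}\Big)^2,\qquad w\le\frac{(1+\kappa)\sqrt B}{\pi E}.\tag{13}
$$

For bounded $\kappa$, a shadow of finite weight can therefore never sharpen into a line, however large $\xi$ becomes. This turns the finding of Ref. [6] into a theorem for dynamical fluctuations. Moreover, the weight vanishes for $T\to0$ under the same conditions that restore the Luttinger theorem.

Equation (7) and, for $b\ge0$, Eq. (11) hold for any even kernel $b$ of this type, and within that class their constants are optimal. To see this, take a flat band $\varepsilon_k=-\mu$ and a static kernel $b=\Delta^2\delta(\nu)$. Inside the band, $G=-e^{i\varphi}/\Delta$ and $\zeta=\omega+\mu=-2\Delta\cos\varphi$. For $-2\Delta<\mu<0$ and $T\to0$ we get $N=0$, $n=L(\varphi_0)$ and $B=\sin^2\varphi_0$, where $\varphi_0=\varphi(0)$. Equation (7) is saturated as $\varphi_0\to\pi/2$. The two bounds in Eq. (11) are saturated at $\varphi_0=\pi/4$ and as $\varphi_0\to0$, respectively. The example also shows that a violation can persist if $T\bar V$ stays finite.

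It remains to examine the condition $\alpha<1$. We now admit $\alpha\le1$ and require only a nonnegative, even spectral function. We also allow the static term $TV_q(0)\,d^dq/(2\pi)^d$ in $\Sigma$ to be supplemented by a Bragg part, that is, a positive measure on the set where $U\chi_q(0)=1$. The total static measure $\lambda_0$ must be finite, since otherwise the local self energy diverges.

**Result 3.** *On the infinite lattice in dimension $d\le2$, at any $U$, filling and $T>0$, every such solution has $\alpha<1$. In particular, there is no Bragg part.*

The difficulty is that $G$ is not known to be smooth in $k$. A cusp in $\chi$ could make $V$ integrable even at $\alpha=1$. We exclude this by a bootstrap. Below, $K$ denotes constants that may depend on the solution.

Since $|G|\le1/|\omega_j|$, the bubble is continuous in $q$. By its strict monotonicity in $|m|$, we have $\alpha_1\equiv\max_qU\chi_q(i\nu_1)<1$. Define $W_q(m)=V_q(i\nu_m)$ for $m\ne0$ and $W_q(0)=V_q(i\nu_1)$. Then $W$ is bounded and nonincreasing in $|m|$. It is summable because $T\sum_m\chi_q(i\nu_m)\le1$.

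Let $\Sigma'$ be the self energy built from $W$. The remainder $\lambda=\lambda_0-TW_q(0)\,d^dq/(2\pi)^d$ is a positive measure of finite mass $\Lambda$. At each $\omega_j>0$,

$$
1/G=y-\lambda*G,\qquad y=i\omega_j-\varepsilon-\Sigma',\qquad{\rm Im}\,y\ge\omega_j ,\tag{14}
$$

where the convolution is in momentum only, and the inequality is Eq. (5) for $W$.

The first step is a stability estimate of the kind used in Ref. [12]. Put $g=-{\rm Im}\,G$. Then $g/|G|^2={\rm Im}\,y+\lambda*g$ and $\lambda*g\le\Lambda/\omega_j$. Hence

$$
\frac{|G|^2}{g}\le\frac1{\omega_j},\qquad \frac{|G|^2\,(\lambda*g)}{g}\le\vartheta\equiv\frac{\Lambda}{\Lambda+\pi^2T^2}<1 .
$$

Let a tilde denote a shift of momentum by $p$, and write $\nabla_pG=\tilde G-G$. Equation (14) gives $\nabla_pG=G\tilde G\,(\lambda*\nabla_pG-\nabla_py)$. The number $D=\sup_k|\nabla_pG|/\sqrt{g\tilde g}$ is finite, because $1/G$ is bounded in $k$. By the Schwarz inequality, $|\lambda*\nabla_pG|\le D\sqrt{(\lambda*g)(\lambda*\tilde g)}$. Therefore $D\le\vartheta D+\sup_k|\nabla_py|/\omega_j$, and

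$$
\sup_k|\nabla_pG_k(i\omega_j)|\le\frac{K\,e(p)}{\omega_j^2},\qquad e(p)\equiv|p|+\sup_{k,j}|\nabla_p\Sigma'| .\tag{15}
$$

Negative frequencies follow by complex conjugation.

In the second step we show that $e(p)\le K|p|$. To begin with, $e(p)\to0$ for $p\to0$, because $|\nabla_p\Sigma'|\le\pi^{-1}\sum_m\langle|\nabla_pW(m)|\rangle$ and translations are continuous in $L^1$. Equation (15) gives $|\nabla_p\chi|\le Ke(p)$. Since $h$ is Lipschitz on $[0,\alpha_1]$, also $|\nabla_pW|\le Ke(p)$.

In the convolution $\Sigma'$ we may place one difference on each factor, so that $|\nabla_p^2\Sigma'|\le Ke(p)^2$. The identity $2\nabla_p=\nabla_{2p}-\nabla_p^2$ then yields

$$
e(p)\le\tfrac12e(2p)+Ke(p)^2 .\tag{16}
$$

Choose $p_0$ such that $Ke(p)\le1/4$ for $|p|\le p_0$. There $e(p)\le\frac23e(2p)$. For $0<|p|\le p_0$, let $J$ be fixed by $p_0<2^J|p|\le2p_0$. Iterating Eq. (16) gives

$$
\frac{e(p)}{|p|}\le\frac{e(2^Jp)}{2^J|p|}\prod_{i=0}^{J-1}\frac1{1-Ke(2^ip)} .
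$$

The product is bounded uniformly in $p$, because $Ke(2^ip)\le\frac14(2/3)^{J-1-i}$. Hence $e(p)\le K|p|$.

In the last step we place one difference on each line of the bubble. For the static susceptibility,

$$
|\chi_{q+p}+\chi_{q-p}-2\chi_q|\le T\sum_j\sup_k|\nabla_pG_k(i\omega_j)|^2\le K|p|^2 .
$$

Suppose that $U\chi_Q(0)=1$ for some $Q$. Both numbers $1-U\chi_{Q\pm p}(0)$ are nonnegative, so each is at most $K|p|^2$. Then $V_{Q+p}(0)\ge1/(K|p|^2)$ for small $p$. For $d\le2$ this is not integrable, which contradicts the finiteness of $\lambda_0$. Result 3 is proved.

In conclusion, the effects found numerically in Ref. [2] obey exact bounds at every coupling. The missing Fermi volume is at most $B/2$, and the weight of the shadows is at most of order $\sqrt B$, where $B$ depends only on the magnetic and charge response. For bounded density of states, both effects are thermal unless $T\bar V$ remains finite at $T\to0$. In two dimensions they occur without long range order. These statements concern the FLEX equations, not the exact Hubbard model. They apply to every solution of the stated kind, but we have not proved that such a solution exists for given parameters. Equations (11) and (13) additionally require control of $\kappa$.

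---

**References and notes**

[1] P. Aebi *et al.*, Phys. Rev. Lett. **72**, 2757 (1994).

[2] M. Langer, J. Schmalian, S. Grabowski, and K. H. Bennemann, Phys. Rev. Lett. **75**, 4508 (1995); cond-mat/9505063.

[3] N. E. Bickers and D. J. Scalapino, Ann. Phys. (N.Y.) **193**, 206 (1989).

[4] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

[5] Y. M. Vilk, cond-mat/9605189. For recent results in the two-particle self-consistent approach, see Y. M. Vilk, arXiv:2610.12339.

[6] J. J. Deisz, D. W. Hess, and J. W. Serene, cond-mat/9512084; Y. M. Vilk and A.-M. S. Tremblay, cond-mat/9702188. Static models are solved in the appendices of O. Grossman and E. Berg, arXiv:2304.12697, and of E. K. Kokkinis and A. V. Chubukov, arXiv:2505.11727.

[7] A. Georges, O. Parcollet, and S. Sachdev, Phys. Rev. B **63**, 134406 (2001); N. Africani, H. Eßl, A. Toschi, and M. Fabrizio, arXiv:2611.07933; A. Abanov and A. Chubukov, arXiv:2610.04663.

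[8] N. Perruchoud, M. Środa, and P. Werner, arXiv:2611.41648; see also Vilk and Tremblay in Ref. [6].

[9] H. Kontani and M. Ohno, Phys. Rev. B **74**, 014406 (2006), Appendix A; cond-mat/0607595.

[10] J.-P. Blaizot, E. Iancu, and A. Rebhan, hep-ph/9910309 and hep-ph/0005003. For the entropy, see G. M. Carneiro and C. J. Pethick, Phys. Rev. B **11**, 1106 (1975), and B. Vanderheyden and G. Baym, J. Stat. Phys. **93**, 843 (1998).

[11] F. Marsiglio, M. Schossmann, and J. P. Carbotte, Phys. Rev. B **37**, 4965 (1988).

[12] O. Ajanki, L. Erdős, and T. Krüger, arXiv:1506.05095, in particular Lemma 4.5. The hyperbolic contraction behind Eq. (15) is standard in that theory.

[13] As a function of $z^2$, $\chi_q$ is a Stieltjes function with $U\chi\le\alpha$ on the negative axis. Hence $\chi/(1\mp U\chi)$ are Stieltjes functions as well. The Matsubara sum of each is at most $1/(1-\alpha)$, because $T\sum_m\chi_q(i\nu_m)\le1$. This bounds $\int|{\rm Im}\,V_q\coth(\beta\nu/2)|\,d\nu=\pi\int|b_q|c\,d\nu$ uniformly in $q$. From $c(\omega)\le c(\nu)c(\omega-\nu)$ we get $\Gamma\le\pi(|b|c)*\varrho$, and Young's inequality applies.

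[14] Fix $k$ and put $\eta=\varphi/\pi-\theta(\omega)$, so that $\omega\eta\le0$. The function $\ln(G^{-1}/z)$ has bounded imaginary part, with boundary value $-\pi\eta$. Thus
$$\ln\frac{G^{-1}(z)}{z}=A-\int\eta(\omega)\Big[\frac1{\omega-z}-\frac{\omega}{1+\omega^2}\Big]d\omega$$
with real $A$. At $z=iy$ the real part of the left side is $O(y^{-2})$. Monotone convergence gives first $A=\int|\omega\eta|/(1+\omega^2)\,d\omega$ and then $\int|\omega\eta|\,d\omega<\infty$. So $\eta$ is integrable, and $\partial_z\ln G^{-1}=1/z-\int\eta\,(\omega-z)^{-2}d\omega$ may be summed term by term. With $T\sum_j(\omega-i\omega_j)^{-2}=f'(\omega)$, the sum is $\int(-f')\,\eta\,d\omega=\int(-f')\,\varphi\,d\omega/\pi-\frac12$.
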